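# Monge–Ampère potentials of smooth measures on real submanifolds

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Berman asked for the optimal regularity of the Monge–Ampère potential of the volume measure of a totally real submanifold of a compact Kähler $n$-fold. The expected answer is Lipschitz continuity. We prove this for homogeneous generic submanifolds, with an arbitrary Kähler form and an arbitrary smooth positive density. For all other smooth generic submanifolds we prove Hölder continuity with every exponent below $2/(n+1)$.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge 2$ with $\int_X\omega^n=1$, and write $\omega_u=\omega+dd^cu$. Let $S\subset X$ be a compact smooth real submanifold of codimension $d\ge1$ which is *generic*, that is, $T_xS+JT_xS=T_xX$ on $S$. The extreme cases are real hypersurfaces ($d=1$) and totally real submanifolds of dimension $n$ ($d=n$). Let $V_S$ be the volume measure of $S$ and let $f$ be a smooth positive function with $\int_Sf\,dV_S=1$. We denote by $u_S$ the bounded $\omega$-psh solution of
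$$\omega_{u_S}^n=f\,dV_S,\qquad \sup_Xu_S=0. \tag{1}$$

For volume forms with $L^p$ densities, Hölder continuity of the potential is due to Kołodziej [Ko2]; see [DDGHKZ] and [HZ] for the exponent. Hiep [H] proved that $u_S$ is Hölder continuous when $d=1$. Vu [Vu] treated every $d$, with any exponent below $2/(3d(n+1))$. Neither result uses the smoothness of $f$. Berman's question, recorded in [DGZ], asks for the optimal regularity of $u_S$ when $d=n$, and Lipschitz continuity is expected. (The survey [DGZ] also states this, without proof, for real analytic $S\subset\mathbf{CP}^n$. We do not use that statement.) Our results are the following.

**Theorem A.** *The function $u_S$ is Hölder continuous on $X$ with every exponent $\alpha<\frac2{n+1}$. Its restriction to $S$ belongs to $W^{1,q}(S)$ for every $q<\frac{2n}{n-1}$.*

**Theorem B.** *Suppose that the real holomorphic vector fields on $X$ which are tangent to $S$ span $T_xS$ at every $x\in S$. Then $u_S$ is Lipschitz on $X$. If $d=n$ this is optimal: $u_S$ is not differentiable at any point of $S$.*

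**Corollary C.** *If $S$ is an orbit of a Lie group acting holomorphically on $X$, then $u_S$ is Lipschitz. This covers the $n$-dimensional compact torus orbits of toric manifolds, the real flag manifolds in their complexifications, and the round spheres in $\mathbf C^n\subset\mathbf{CP}^n$. No invariance of $\omega$ or $f$ is required.*

Theorem B answers Berman's question for homogeneous submanifolds. For general $S$ we fall short of Lipschitz continuity, which remains open.

Two ideas come from [H]. The first is to estimate the regularization defect $\sup_{B(z,\delta)}u-u(z)$ against the singular measure itself. The second is to solve an auxiliary equation whose density is amplified on a chosen set, and then to apply the mixed Monge–Ampère inequality. The main new ingredient is Theorem 3.6. In the integrated Bochner formula for $|\partial u|^2$, the terms which blow up along $S$ cancel exactly, up to a tangential divergence.

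## 2. Preliminaries

Background can be found in [BT2] and [GZ2]. We take $dd^c=i\partial\bar\partial$ and put $v^\delta(z)=\sup_{B(z,\delta)}v$, using geodesic balls on $X$ and Euclidean balls in $\mathbf C^n$.

**2.1.** Suppose $\varphi$ is smooth and $\omega_\varphi=ig_{j\bar k}dz_j\wedge d\bar z_k>0$. Set
$$L\phi=g^{j\bar k}\phi_{j\bar k},\qquad \langle\eta,\eta'\rangle=g^{j\bar k}\eta_j\overline{\eta'_k},\qquad \tau=\operatorname{tr}_{\omega_\varphi}\omega .$$
For a $(1,0)$-form $\eta$ we write $|\eta|^2=\langle\eta,\eta\rangle$, so that $|\eta|^2\le\tau|\eta|_\omega^2$. We have $L\varphi=n-\tau$, and $\int\phi L\psi\,\omega_\varphi^n=-\int\langle\partial\phi,\partial\psi\rangle\omega_\varphi^n$ for real $\phi,\psi$. If $\omega_\psi>0$ and $\omega_\psi^n=G\omega_\varphi^n$, the mixed inequality reads
$$L(\psi-\varphi)\ge n(G^{1/n}-1). \tag{2}$$

**2.2.** Fix a smooth function $R$ equal to $\operatorname{dist}(\cdot,S)^2$ near $S$ and positive off $S$. Extend $f$ to a smooth positive function on $X$. For $0<\epsilon\le1$ define probability measures
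$$\mu_\epsilon=F_\epsilon\omega^n,\qquad F_\epsilon=c_\epsilon f\,\epsilon\,(\epsilon^2+R)^{-(d+1)/2}.$$
The constants $c_\epsilon$ are bounded above and away from zero, and $\mu_\epsilon\to f\,dV_S$ weakly. If a vector field $V$ is tangent to $S$, then $VR$ and $VVR$ vanish to second order on $S$. Hence
$$|V\log F_\epsilon|+|VV\log F_\epsilon|\le C. \tag{3}$$
By [Yau] there is a smooth $\omega$-psh function $u_\epsilon$ with $\omega_{u_\epsilon}^n=\mu_\epsilon$ and $\sup u_\epsilon=0$. **All constants below are independent of $\epsilon$.**

**2.3.** Around each point of $X$ choose holomorphic coordinates $z=x+iy$ and real functions $r_1,\dots,r_n$ with $r(0)=0$ and $dr_j(0)=dy_j$. If the centre lies on $S$, genericity allows us to require $S=\{r_1=\dots=r_d=0\}$. Otherwise we require the closure of the chart to miss $S$.

For small $\ell$, the pair $(x,r)$ gives real coordinates on a neighbourhood of $\{|x|\le4\ell,\ |r|\le\ell\}$. The slices $M_b=\{r=b\}$ are totally real graphs $\phi_b(x)=x+iH(x,b)$ with $\nabla_xH$ small. In these coordinates $\mu_\epsilon$ is uniformly comparable to $\nu_\epsilon(b)\,dx\,db$, where $\int\nu_\epsilon\,db\le C$.

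Take finitely many such charts for which the sets $\{|x|<\ell,\ |r|<\ell/2\}$ cover $X$. In each one consider the vector fields $\chi\,\partial/\partial x_j$, in the coordinates $(x,r)$. Here $\chi$ is supported in $\{|x|<3\ell,\ |r|<\ell\}$ and equals $1$ on $\{|x|\le2\ell,\ |r|\le\ell/2\}$. List all these fields as $V_a=\xi_a+\bar\xi_a$, with $\xi_a$ of type $(1,0)$. The $V_a$ are tangent to $S$, and the $\xi_a$ span $T^{1,0}X$ everywhere.

The next proposition is a uniform version of known facts, proved as in [DNS] and [DDGHKZ].

**2.4. Proposition.** (i) *There is $\theta_0>0$ such that $\int(\phi^\delta-\phi)\,d\mu_\epsilon\le C_M\delta^{\theta_0}$ for all continuous $\omega$-psh $\phi$ with $|\phi|\le M$.*

(ii) *Let $p>1$ and let $G>0$ be smooth, with $\int G\,d\mu_\epsilon=1$ and $\|G\|_{L^p(\mu_\epsilon)}\le3$. Then the solution of $\omega_\psi^n=G\mu_\epsilon$, $\sup\psi=0$, satisfies $\psi\ge-M_p$.*

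*Proof.* In a chart, the functions $\rho_b=\sum_j|r_j-b_j|+C|z|^2$ are psh and uniformly Lipschitz. Replacing $|t|$ by $(t^2+\eta^2)^{1/2}$ and letting $\eta\to0$ gives $(dd^c\rho_b)^n\ge c\,dx|_{M_b}$. We claim that psh functions $v\le v'$ bounded by $M$ on the chart satisfy
$$\int_{M_b\cap\{|x|<\ell\}}(v'-v)\,dx\le C_M\|v'-v\|_{L^1}^{3^{-n}}. \tag{4}$$
Put $I_j=\int\chi_j(v'-v)(dd^c\rho_b)^j\wedge(dd^c|z|^2)^{n-j}$, where the $\chi_j$ are cutoffs with $\chi_j=1$ on the support of $\chi_{j+1}$. Let $\rho$ be the mollification of $\rho_b$ at scale $t$. In $I_{j+1}$ write one factor as $dd^c\rho+dd^c(\rho_b-\rho)$. The first part contributes at most $Ct^{-2}I_j$. In the second part we move $dd^c$ onto $\chi_{j+1}(v'-v)$, which is a linear combination of uniformly bounded psh functions. By the Chern–Levine–Nirenberg inequality this part is $O(t)$. Optimizing in $t$ gives $I_{j+1}\le CI_j^{1/3}$, and (4) follows.

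For (i), let $v$ be the sum of $\phi$ and a local potential of $\omega$, and take $v'=v^{C\delta}$. Theorem 4.2 of [H], applied to Lebesgue measure, gives $\|v'-v\|_{L^1}\le C\delta^{1/4}$. Now integrate (4) against $\nu_\epsilon(b)\,db$.

For (ii), let $\phi$ be any $\omega$-psh function with $\sup\phi=0$, and let $\tilde\phi$ be its sum with a negative local potential. Apply (4) to $v=\max(\tilde\phi/s,-2)$ and $v'=\max(\tilde\phi/s,-1)$. Skoda's uniform integrability theorem then gives $\mu_\epsilon\{\phi<-2s\}\le Ce^{-cs}$. Applying this to extremal functions and using [GZ1, Proposition 7.1], we get $\mu_\epsilon(K)\le C\exp(-c\operatorname{Cap}(K)^{-1/n})$. By Hölder's inequality, $\int_KG\,d\mu_\epsilon\le C_p\operatorname{Cap}(K)^2$. Kołodziej's uniform estimate ([Ko1], [EGZ]) now bounds $\psi$. ∎

In particular $-M\le u_\epsilon\le0$ for a fixed $M$.

**2.5. Lemma.** *Let $0<\alpha<1$ and let $u$ be smooth and $\omega$-psh, with $-M\le u\le0$. Suppose that for all $\delta<\delta_0$, every $\omega$-psh function $v$ with $-2M-2\le v\le u^\delta$ satisfies $v\le u+B\delta^\alpha$. Then $\|u\|_{C^\alpha}\le C(M,B,\alpha,\delta_0)$.*

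*Proof.* Let $\rho_tu$ be Demailly's regularization, a smooth average of $u$ over geodesic balls of radius $t$. By [DDGHKZ, Lemma 2.1], there are uniform constants $A_0,K_0$ such that $\rho_tu+K_0t^2$ increases with $t$ and
$$U=\inf_{0<t\le\delta}\big(\rho_tu+K_0t^2-K_0\delta^2-\delta^\alpha\log(t/\delta)\big)$$
satisfies $\omega_U\ge-\eta\omega$, where $\eta=A_0\delta^\alpha+K_0\delta^2$. We have $u-K_0\delta^2\le U\le u^\delta$. For small $\delta$ the hypothesis applies to $v=(1-\eta)U-\eta(M+1)$ and gives $U\le u+C\delta^\alpha$. The infimum is therefore attained at some $t\ge c\delta$. By monotonicity, $|\rho_tu-u|\le Ct^\alpha$ for all small $t$.

Let $[u]$ be the $C^\alpha$ seminorm of $u$. Then $|\nabla\rho_tu|\le Ct^{\alpha-1}[u]$. Comparing two nearby points with $t$ equal to $\Lambda$ times their distance, we obtain $[u]\le C_\Lambda+C\Lambda^{\alpha-1}[u]$. Choose $\Lambda$ large. ∎

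## 3. Stability and energy estimates

From now on $u=u_\epsilon$, $\mu=\mu_\epsilon$, $F=F_\epsilon$, and $\|\cdot\|_q$ is the norm of $L^q(\mu)$. Unless stated otherwise, the notation of 2.1 refers to $\omega_u$. The three propositions of this section use auxiliary potentials in the manner of [H, Proposition 3.1]. Estimates like Propositions 3.3 and 3.4 were obtained from auxiliary equations in [GPSS] and [GT]. We include proofs because $\mu$ has unbounded density as $\epsilon\to0$.

**3.1. Proposition.** *Let $q\ge1$ and $0<\gamma<q/(q+n)$. If $v$ is $\omega$-psh and $-M'\le v\le0$, then*
$$\sup_X(v-u)\le C(q,\gamma,M')\,\|(v-u)_+\|_q^\gamma .$$

*Proof.* Define $p>1$ by $\gamma=q/(q+np)$. Take $a>\|(v-u)_+\|_q$ and put $s=a^\gamma$. We may assume $\lambda:=2s<1$. The compact set $E=\{v\ge u+s\}$ has $\mu(E)<(a/s)^q=s^{np}$. Choose a smooth $0\le\chi\le1$ equal to $1$ on $E$ with $\int\chi\,d\mu<s^{np}$. Let $\psi$ be given by Proposition 2.4 for $G=\frac12s^{-n}\chi+\text{const}$.

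At a maximum point of $(1-\lambda)v+\lambda\psi-u$ we have $\omega_u\ge\lambda\omega_\psi$, hence $\lambda^nG\le1$. Since $\lambda^nG\ge2^{n-1}>1$ on $E$, this point lies outside $E$. The maximum is thus at most $s+\lambda M'$, and $v-u\le s+\lambda(M'+M_p)$ on $X$. ∎

**3.2. Corollary.** *Let $0<\theta\le1$. If $\|u^\delta-u\|_q\le B\delta^\theta$ for all small $\delta$, then $u$ is bounded in $C^\alpha$ for each $\alpha<\theta q/(q+n)$, uniformly in $\epsilon$.*

*Proof.* Combine Proposition 3.1 and Lemma 2.5. ∎

By Proposition 2.4(i), the functions $u_\epsilon$ are therefore bounded in $C^{\gamma_0}$ for some $\gamma_0>0$. Every uniform limit of a subsequence solves (1), and bounded solutions are unique [Bl1]. Hence $u_\epsilon\to u_S$ uniformly.

**3.3. Proposition.** *If $2<q<\frac{2n}{n-1}$, then every smooth real $\phi$ satisfies*
$$\|\phi\|_q^2\le C_q\int(|\partial\phi|^2+\phi^2)\,d\mu .$$

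*Proof.* Assume $\|\phi\|_q=1$ and put $p=q/(n(q-2))>1$. The function $|\phi|^{n(q-2)}$ has $L^p$ norm $1$. So we can apply Proposition 2.4 with a density $G\ge\frac12|\phi|^{n(q-2)}$. The function $\eta=\psi-u$ is uniformly bounded, and
$$\int\phi^2e^\eta(L\eta+|\partial\eta|^2)\,d\mu=-2\operatorname{Re}\int\phi e^\eta\langle\partial\phi,\partial\eta\rangle\,d\mu\le\int e^\eta(\phi^2|\partial\eta|^2+|\partial\phi|^2)\,d\mu .$$
With (2) this yields $\int\phi^2G^{1/n}d\mu\le C\int(|\partial\phi|^2+\phi^2)\,d\mu$. The left side is at least $2^{-1/n}$. ∎

**3.4. Proposition.** *If $\phi$ is smooth and $L\phi\ge-1$, then $\sup_X\phi\le\int\phi\,d\mu+C$.*

*Proof.* Let $s$ be a median of $\phi$. The compact set $E=\{\phi\ge s+1\}$ has measure at most $1/2$. Apply Proposition 2.4 with a density $G\le3$ such that $G\ge3/2$ on $E$. By (2), $L(\psi-u)\ge\log(3/2)>1/3$ on $E$. Thus $\phi+3(\psi-u)$ has its maximum outside $E$, and
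$$\sup\phi\le s+C. \tag{5}$$

Applied to $\pm\eta/2$, inequality (5) shows that $|L\eta|\le2$ implies $\operatorname{osc}\eta\le C$. Given a smooth $\sigma$ with $|\sigma|\le1$, solve $L\eta=\sigma-\int\sigma\,d\mu$ with $\inf\eta=0$. Put $\bar\phi=\int\phi\,d\mu$. Then
$$\int(\phi-\bar\phi)\sigma\,d\mu=\int\eta L\phi\,d\mu\le\int\eta(L\phi+1)\,d\mu\le C\int(L\phi+1)\,d\mu=C .$$
Hence $\|\phi-\bar\phi\|_1\le C$ and $s\le\bar\phi+2C$. Now use (5). ∎

We turn to the gradient. Let $\varphi$ be any smooth function with $\omega_\varphi>0$. Put
$$P_a=\xi_a\varphi,\qquad Q=\sum_a|P_a|^2 .$$
Thus $Q$ is the squared norm of $\partial\varphi$ for a fixed Hermitian metric on the cotangent bundle. Let $\nabla$ be the Chern connection of this metric, and define $(1,0)$-forms by
$$(A_a)_j=\xi_a^l\nabla_j\varphi_l,\qquad (B_a)_j=\varphi_{j\bar m}\bar\xi_a^m,\qquad(\zeta_a)_j=\omega_{j\bar m}\bar\xi_a^m .$$
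The forms $\partial P_a-A_a$ and $\partial\bar P_a-B_a$ have $\omega$-norm at most $C\sqrt Q$. For every $(1,0)$-form $\eta$,
$$\langle\eta,B_a\rangle=\eta(\xi_a)-\langle\eta,\zeta_a\rangle . \tag{6}$$
The following computation is a variant of Błocki's [Bl2].

**3.5. Lemma.** *Suppose $-M\le\varphi\le0$ and $\omega_\varphi^n=\Phi\,\omega^n$, and let the notation of 2.1 refer to $\omega_\varphi$. There are constants $K,C$ depending only on $M$ and the fixed data such that, with $w=\varphi^2-K\varphi$,*
$$e^{-w}L(e^wQ)\ge\sum_a\Big(|A_a+P_a\partial w|^2+|B_a|^2+2\operatorname{Re}(\bar P_a\,\xi_a\log\Phi)\Big)+(\tau+|\partial\varphi|^2)(Q-C)-C(1+Q).$$

*Proof.* Differentiating the equation gives $g^{j\bar k}\varphi_{j\bar kl}=\partial_l\log\Phi+O(1+\tau)$. Also $g^{j\bar k}\varphi_{m\bar k}=O(1+\tau)$. Therefore $g^{j\bar k}\nabla_j\nabla_{\bar k}\varphi_l=\partial_l\log\Phi+O(1+\tau)$. The Bochner formula for $\nabla$ gives
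$$\partial Q=\sum_a(\bar P_aA_a+P_aB_a),$$
$$LQ\ge\sum_a\big(|A_a|^2+|B_a|^2+2\operatorname{Re}(\bar P_a\,\xi_a\log\Phi)\big)-C_0(1+\tau)(1+Q).$$
Take $K=C_0+2$. Then $Lw\ge K\tau+2|\partial\varphi|^2-C$. Now expand
$$e^{-w}L(e^wQ)=LQ+2\operatorname{Re}\langle\partial w,\partial Q\rangle+Q|\partial w|^2+QLw .$$
The terms containing $A_a$ combine with $Q|\partial w|^2$ to form $\sum|A_a+P_a\partial w|^2$. By (6), the remaining cross term satisfies
$$2\Big|\sum_a\langle\partial w,P_aB_a\rangle\Big|\le CQ+C\sqrt{\tau Q}\,|\partial\varphi|\le CQ+\tau Q+C|\partial\varphi|^2 .$$
Adding these estimates proves the lemma. ∎

**3.6. Theorem.** *For $\varphi=u=u_\epsilon$ we have*
$$\sum_a\int|\partial(V_au)|^2\,d\mu\le C\int(1+Q)\,d\mu .$$

*Proof.* Put $Y_a=A_a+P_a\partial w+B_a$, and drop the index $a$ for the moment. By (6),
$$\langle Y,B\rangle=Y(\xi)-\langle Y,\zeta\rangle,\qquad |B|^2=B(\xi)+O(1+\tau).$$
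Since $|\zeta|^2\le C\tau$, we obtain
$$|A+P\partial w|^2+|B|^2=|Y|^2-2\operatorname{Re}\langle Y,B\rangle+2|B|^2\ge\tfrac12|Y|^2-2\operatorname{Re}Y(\xi)+2B(\xi)-C(1+\tau). \tag{7}$$

Write $\equiv$ for equality up to $O\big(\int(1+Q)\,d\mu\big)$. We integrate by parts twice. First, $\xi\bar P=B(\xi)+O(\sqrt Q)$ and $\xi w=O(\sqrt Q)$, so
$$\int e^w\,2\operatorname{Re}(\bar P\,\xi\log F)\,d\mu=2\operatorname{Re}\int e^w\bar P\,(\xi F)\,\omega^n\equiv-2\int e^wB(\xi)\,d\mu . \tag{8}$$
This cancels the term $2B(\xi)$ of (7), and it requires no bound on $\xi F$.

Second, $VVu=2\operatorname{Re}\xi(P+\bar P)=2\operatorname{Re}Y(\xi)+O(1+Q)$. The field $V$ is tangent to $S$, so (3) applies and gives
$$2\operatorname{Re}\int e^wY(\xi)\,d\mu\equiv\int e^w(VVu)F\,\omega^n\equiv-\int(Vu)\,V(e^wF)\,\omega^n\equiv0 . \tag{9}$$

Multiply the inequality of Lemma 3.5 by $e^w$ and integrate against $\mu$. The left side has integral zero. Moreover $\int\tau\,d\mu=n$ and $\int|\partial u|^2d\mu=\int(-u)(n-\tau)\,d\mu\le nM$. As $w$ is bounded, (7)–(9) yield
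$$\int\Big(\sum_a|Y_a|^2+(\tau+|\partial u|^2)Q\Big)\,d\mu\le C\int(1+Q)\,d\mu .$$
Finally, $\partial(V_au)$ differs from $Y_a-P_a\partial w$ by a form of $\omega$-norm at most $C\sqrt Q$. Hence
$$|\partial(V_au)|^2\le C\big(|Y_a|^2+(\tau+|\partial u|^2)Q\big),$$
and the theorem follows. ∎

## 4. Local estimates along totally real submanifolds

We now control the regularization defect of a psh function by its tangential derivatives. We first treat $\mathbf R^n\subset\mathbf C^n$, using half-discs as in [SZ], and then reduce the slices $M_b$ to this case.

**4.1. Proposition.** *Let $B'\Subset B$ be balls in $\mathbf R^n$. Let $v$ be continuous and psh on $\{x\in B,\ |y|<\eta\}$, with $|v|\le N$, and suppose that $h=v|_B$ is smooth. Then, for small $\delta$ and with constants depending only on $B,B',\eta,N,q$:*

(i) *$|\{x\in B':|\nabla h|>\lambda\}|\le C/\lambda$ for all $\lambda>0$;*

(ii) *$\|v^\delta-v\|_{L^q(B')}\le C\delta\,(1+\|\nabla h\|_{L^q(B)})$ for $1<q<\infty$;*

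(iii) *if $\nabla^2h\le N$, then $v^\delta-v\le C\delta$ on $B'$.*

*Proof.* After covering and dilating, we may assume that $B'=\{|x|<1\}$, $B=\{|x|<10\}$ and $\eta=10$. For $|x|<3$ and a unit vector $e\in\mathbf R^n$, the function $\phi(\zeta)=v(x+\zeta e)$ is subharmonic for $|\zeta|<6$.

(i) On $\{|\zeta|<3\}$, write $\phi$ as the logarithmic potential of a measure of bounded mass plus a harmonic function. The harmonic part has bounded derivatives on $\{|\zeta|<2\}$. Sweeping the measure onto $\mathbf R$ does not change the potential on $\mathbf R$. So on $(-1,1)$ the derivative $\phi'$ is the sum of a bounded function and the Hilbert transform of a measure of bounded mass. Apply Kolmogorov's weak type inequality and Fubini's theorem.

(ii) Let $\chi$ be a cutoff supported in $(-5,5)$ and equal to $1$ on $[-4,4]$. Let $\mathcal P$ be the Poisson integral of $\chi\phi|_{\mathbf R}$. The bounded subharmonic function $\phi-\mathcal P$ vanishes on $[-4,4]$. Hence it is at most $Cs$ at $t+is$, for $|t|\le3$ and $0<s\le1$. By the theorem of M. Riesz,
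$$\|\mathcal P(\cdot+is)-\chi\phi\|_{L^q}\le Cs\|(\chi\phi)'\|_{L^q}.$$
Put $\Lambda=1+\|\nabla h\|_{L^q(B)}$. Integrating over the lines parallel to $e$ gives
$$\|(v(\cdot+ise)-v)_+\|_{L^q(|x|<3)}\le Cs\Lambda .$$
Together with the usual estimate for real translations, this shows $\|(v(\cdot+z)-v)_+\|_{L^q(B')}\le C|z|\Lambda$ for small $z\in\mathbf C^n$. By subharmonicity, $v^\delta(x)-v(x)$ is at most $C$ times the mean of $(v(x+z)-v(x))_+$ over $|z|<2\delta$. Minkowski's inequality gives (ii).

(iii) Being bounded and semiconcave, $h$ has bounded gradient on $\{|x|<3\}$. The subharmonic function $\phi(\zeta)-\phi(0)-\operatorname{Re}(\phi'(0)\zeta+N\zeta^2/2)$ is bounded above, and it is nonpositive on the real axis. Hence $\phi(is)\le\phi(0)+Cs$, which proves (iii). ∎

**4.2. Lemma.** *Let $\phi_b$ be as in 2.3 and let $B\subset\{|x|<4\ell\}$ be a ball. Let $v$ be psh on the chart, with $\|v\|_{C^{\gamma_0}}\le N$. There is a tube $T=\{x\in B,\ |y|<\eta\}$, a bi-Lipschitz extension $\Psi$ of $\phi_b$ to $T$, and a continuous psh function $\tilde v$ on $T$ such that*
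$$\big|\tilde v-v\circ\Psi-C_1|z|^2\big|\le C|y|^2 .$$
*All constants are uniform in $b$ and depend on $v$ only through $N$.*

*Proof.* Put $K=2/\gamma_0$ and fix an integer $m\ge2K+1$. As in [HW], set
$$\Psi(x+iy)=\sum_{|I|\le m}\partial^I\phi_b(x)\frac{(iy)^I}{I!}.$$
For small $\eta$ this map is $C^1$ close to a translation. It satisfies $\bar\partial\Psi=O(|y|^m)$ and $\partial\bar\partial\Psi=O(|y|^{m-1})$.

With a radial mollifier $\kappa$, define $W(z,\sigma)=\int v(z+e^\sigma\zeta)\kappa(\zeta)\,dV(\zeta)$. This function is psh in $(z,\sigma)$ and does not depend on $\operatorname{Im}\sigma$. Writing $t=|e^\sigma|$, we have $|W-v|+|\partial_\sigma W|\le Ct^{\gamma_0}$, and all first and second derivatives of $W$ are $O(t^{-2})$.

Put $s=K\log|y|$ and $\hat v=W(\Psi,s)$, so that $t=|y|^K$. At a point with $y\neq0$, compare $(\Psi,s)$ with the holomorphic affine map which has the same value there and has differential $(\partial\Psi,2\partial s)$. The composition of $W$ with this affine map is psh. By the chain rule, its complex Hessian at the point differs from that of $\hat v$ by
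$$O\big(t^{\gamma_0}|\nabla^2s|\big)+O\big(t^{-2}(|\bar\partial\Psi|(1+|\nabla s|)+|\partial\bar\partial\Psi|)\big)=O(1)+O(|y|^{m-1-2K})=O(1).$$
Hence $\tilde v=\hat v+C_1|z|^2$ is psh where $y\ne0$, and $|\hat v-v\circ\Psi|\le C|y|^2$. In particular $\tilde v$ extends continuously to $T$. The set $\{y=0\}$ has real codimension $n\ge2$, so it is removable for bounded psh functions. ∎

**4.3. Corollary.** *For $1<q<\infty$, $\lambda>0$ and small $\delta$,*
$$\mu\{|V_au|>\lambda\}\le C/\lambda, \tag{10}$$
$$\|u^\delta-u\|_q\le C_q\,\delta\Big(1+\sum_a\|V_au\|_q\Big). \tag{11}$$
*If moreover $u|_S$ has uniformly bounded gradient and Hessian uniformly bounded above, then $u^\delta-u\le C\delta$ on $S$.*

*Proof.* In each chart let $v$ be the sum of $u$ and a local potential of $\omega$. It is uniformly bounded in $C^{\gamma_0}$, by the remark after Corollary 3.2. The function $\tilde v$ of Lemma 4.2 equals $v\circ\phi_b+C_1|x|^2$ on $\{y=0\}$. For $x\in B'\Subset B$ we have
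$$(u^\delta-u)(\phi_b(x))\le(\tilde v^{C\delta}-\tilde v)(x)+C\delta .$$
Apply Proposition 4.1 to $\tilde v$. For (10) use (i), with balls $B',B$ of radii $3\ell,4\ell$. For (11) use (ii), with radii $\ell,2\ell$ and $|b|<\ell/2$. In both cases integrate against $\nu_\epsilon(b)\,db$ and sum over the charts. For the last assertion use (iii) on the slices contained in $S$. ∎

## 5. Main results

*Proof of Theorem A.* Fix $2<q<\frac{2n}{n-1}$ and put $N_s=\sum_a\|V_au\|_s$. These numbers are finite because $u=u_\epsilon$ is smooth. Take (11) with exponent $2$, divide by $\delta$ and let $\delta\to0$. This gives $\int Q\,d\mu\le C(1+N_2)^2$. Proposition 3.3 and Theorem 3.6 then yield
$$N_q\le C(1+N_2).$$
By (10), $N_{1/2}\le C$. Hölder's inequality therefore gives $N_2\le CN_q^\theta$ for some $\theta<1$. It follows that $N_q\le C$, and (11) becomes
$$\|u^\delta-u\|_q\le C\delta . \tag{12}$$

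By Corollary 3.2, the $u_\epsilon$ are bounded in $C^\alpha$ for each $\alpha<q/(q+n)$, and so $u_S\in C^\alpha$. As $q\to\frac{2n}{n-1}$, the ratio $q/(q+n)$ tends to $\frac2{n+1}$.

Since $u_\epsilon\to u_S$ uniformly and $\mu_\epsilon\to f\,dV_S$ weakly, (12) passes to the limit. For points $x,x'$ at distance less than $\delta$ we have
$$|u_S(x)-u_S(x')|\le(u_S^\delta-u_S)(x)+(u_S^\delta-u_S)(x').$$
Thus the difference quotients of $u_S|_S$ are bounded in $L^q$, and $u_S|_S\in W^{1,q}(S)$. ∎

*Proof of Theorem B.* We begin with a second derivative estimate, obtained by differentiating along automorphisms as in [BT1]. Let $V$ lie in the unit ball of the finite dimensional space of real holomorphic vector fields tangent to $S$, and let $\Theta_t$ be its flow. By the $\partial\bar\partial$-lemma, $\mathcal L_V\omega=dd^c\vartheta$ for a smooth $\vartheta$ depending linearly on $V$. Then $\mathcal L_V^2\omega_u=dd^c\phi$, where $\phi=VVu+V\vartheta$. Differentiate twice at $t=0$ the identity
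$$\log\frac{(\Theta_t^*\omega_u)^n}{\omega_u^n}=\log F\circ\Theta_t-\log F+\log\frac{\Theta_t^*\omega^n}{\omega^n}.$$
By concavity of $\log\det$, the left side gives at most $L\phi$. By (3), the right side gives a bounded function. Hence $L\phi\ge-C$. Two integrations by parts and (3) show that $|\int\phi\,d\mu|\le C$. Proposition 3.4 now yields $VVu\le C$ on $X$.

The function $t\mapsto u(\Theta_tz)$ is bounded on $\mathbf R$, so also $|Vu|\le C$. These vector fields span $TS$. Therefore $u|_S$ has uniformly bounded gradient, and its Hessian is uniformly bounded above. Applying Corollary 4.3 and letting $\epsilon\to0$, we obtain
$$u_S(z)\le u_S(x)+C_2\operatorname{dist}(z,x)\qquad(x\in S,\ z\in X).$$

The function $h(z)=\min_{x\in S}\big(u_S(x)+C_2\operatorname{dist}(z,x)\big)$ is Lipschitz, dominates $u_S$, and equals $u_S$ on $S$. Let $P(h)$ be its largest $\omega$-psh minorant. Then $u_S\le P(h)$, with equality on $S$, which carries $\omega_{u_S}^n$. The domination principle [GZ2] gives $u_S=P(h)$.

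It remains to see that $P(h)$ is Lipschitz. Approximate $h$ uniformly by smooth functions $h_j$ with uniformly bounded gradients, so that $P(h_j)\to P(h)$ uniformly. For fixed $j$, Berman's theorem [Be] states that the smooth solutions of
$$\omega_\varphi^n=e^{m(\varphi-h_j)}\omega^n$$
converge uniformly to $P(h_j)$ as $m\to\infty$. For large $m$ their oscillation is thus bounded independently of $j$. Apply Lemma 3.5 to $\varphi-\sup\varphi$ at a maximum point of $e^wQ$. At that point
$$0\ge2m\big(Q-C\sqrt Q\big)+(\tau+|\partial\varphi|^2)(Q-C)-C(1+Q).$$
For large $m$ this bounds $Q$ there, and hence on $X$, independently of $m$ and $j$. Letting $m\to\infty$ and then $j\to\infty$ shows that $u_S$ is Lipschitz.

Finally, let $d=n$ and suppose that $u_S$ is differentiable at some $x\in S$. After subtracting an affine function, a local potential of $\omega_{u_S}$ is $o(\delta)$ on $B(x,2\delta)$. The Chern–Levine–Nirenberg inequality gives $\omega_{u_S}^n(B(x,\delta))=o(\delta^n)$. This contradicts $\int_{B(x,\delta)}f\,dV_S\ge c\delta^n$. ∎

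*Proof of Corollary C.* The Lie algebra of the group acts by real holomorphic vector fields. These are tangent to the orbit and span its tangent spaces, so Theorem B applies. ∎
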